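\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\U}{\varUpsilon}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\title[Real lines counted by a Gauss sum]
{Real lines on del Pezzo surfaces of degree 1\\ counted by a Gauss sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finashin and Kharlamov characterized a canonical $\Pin^-$-structure on real del Pezzo surfaces of degree 1 and proved that the resulting signed count of real lines on a Bertini pair is 16. We give short proofs of both theorems. The real locus is $\Pin^-$-bordant to $\Rp2$. This evaluates a Gauss sum, and 16 appears as the square root of the order of $E_8/2E_8$. The count takes place on one fixed surface, without classification, degenerations or root diagrams.
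\end{abstract}

\maketitle

\setlength\epigraphwidth{.35\textwidth}
\epigraph{Pauca sed matura.}{Motto of C.~F.~Gauss}

\section{Introduction}

A real structure on a complex variety $X$ is an antiholomorphic involution $\conj$, and $X_\R$ is its fixed locus. Homology has integer coefficients unless others are shown.

\subsection{The setting}\label{setting}
Let $X$ be a real del Pezzo surface of degree 1, so that $-K=-K_X$ is ample and $K^2=1$. Real generators $x=(x_0,x_1),y,w$ of its anticanonical ring can be chosen to present $X$ in $\PP(1,1,2,3)$ as
\[
w^2=F(x,y),\qquad F=y^3+p_2(x)y^2+p_4(x)y+p_6(x),
\]
where $p_k$ is a real binary form of degree $k$ (see \cite[III.3.5]{Kollar} and \cite[Chapter 8]{Dolgachev}). Real deformations and real nodal degenerations of $X$ are given locally by varying $F$. A \emph{real vanishing cycle} is the class in $H_1(X_\R;\Z/2)$ of a circle that shrinks to the node in such a degeneration.

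The equation $F=0$ defines a non-singular curve $C$ on the cone $Q=\PP(1,1,2)$. The \emph{Bertini involution} $\tau$ changes the sign of $w$. The real structures $\conj^+=\conj$ and $\conj^-=\tau\circ\conj$ define two real surfaces $X^\pm$, called a \emph{Bertini pair}. Their real equations are $\pm w^2=F$, and both real loci contain $C_\R$. Replacing $F$ by $-F(x,-y)$ interchanges $X^+$ and $X^-$.

\subsection{Main results}
We reprove the two main theorems of \cite{FK}.

\begin{theorem}\label{main-1}
Exactly one rule assigns to every real del Pezzo surface $X$ of degree 1 a $\Pin^-$-structure on $X_\R$, with quadratic function $q_X:H_1(X_\R;\Z/2)\to\Z/4$, subject to the following conditions.
\begin{enumerate}
\item The rule is compatible with real deformations and with real automorphisms, the Bertini involution among them.
\item The function $q_X$ is zero on real vanishing cycles, and $q_X(w_1^*)=1$, where $w_1^*$ is Poincar\'e dual to $w_1(X_\R)$.
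\item For a Bertini pair, $q_{X^+}$ and $q_{X^-}$ agree on every component of $C_\R$.
\end{enumerate}
\end{theorem}

A \emph{line} is a $(-1)$-curve. A real line $l$ is \emph{hyperbolic} if $q_X(l_\R)=1$ and \emph{elliptic} if $q_X(l_\R)=-1$. Let $h(X)$ and $e(X)$ count the lines of these two kinds.

\begin{theorem}\label{main-2}
Every Bertini pair satisfies
\[
h(X^+)-e(X^+)+h(X^-)-e(X^-)=16.
\]
\end{theorem}

The count goes as follows. The pairs $\{l,\tau l\}$ of real lines on $X^+$ and $X^-$ correspond to the odd elements of a subspace $Z\subset E_8/2E_8$. Their signs are the values of one quadratic function on $Z$, so the signed count is a Gauss sum minus a character sum. A bordism shows that the Gauss sum is $\sqrt{256}$, and the character sum is zero.

The same computation gives the finer identity $h(X)-e(X)=2(\rk H_2^-(X)-1)$ of \cite{FK}; see Proposition \ref{separate}.

\subsection{The context}
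The original proof of Theorem \ref{main-2} goes through the eleven deformation classes and their eigenlattices. It constructs suitable bases of roots, using explicit sextics and a simultaneous contraction of their ovals. It then cancels the remaining roots by matchings in the Hasse diagrams of $E_8$, $E_7$, $D_6$ and $D_4$.

A second route is wall-crossing, outlined in \cite[Section 5.2]{FK} and developed for curves of all degrees in \cite{FK-wall}; see \cite[Section 1.1]{FK-comb} for the relation between that count and the count of lines. It joins any two surfaces through nodal degenerations, compares the quadratic functions across each wall by equivariant surgery, and evaluates the count on an example. Our count needs none of these steps. Classification enters this paper only in the uniqueness part of Theorem \ref{main-1}.

Several ingredients come from \cite{FK}: inducing the $\Pin^-$-structure from $\Rp2\times\R$, the reasons for its invariance and its vanishing on vanishing cycles, and the use of three conics and their bridges (see also \cite{FK-MW}). We add two observations: both real loci are bordant to $\Rp2$ in this 3-manifold, and they are tangent along $C_\R$. For uniqueness, connectedness of the union of the three conics replaces the Dynkin diagrams and the contraction of ovals.

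The closest precedent for our summation is due to Kummer \cite{Kummer}. He shows that a natural quadratic sign sums to $2^g$ over the real 2-torsion of a principally polarized abelian variety, and he derives a signed count $2^{g-1}$ of real odd theta characteristics. Since $C$ has genus 4 and the pairs $\{l,\tau l\}$ correspond to its odd theta characteristics, Lemma \ref{sixteen} is a counterpart of his theorem for the $\Pin^-$-signs. We do not use his results. Gauss sums are also a classical source of congruences for real algebraic varieties, see \cite{DIK}.

\section{Preliminaries}

\subsection{Lines and roots modulo 2}\label{roots}
We have $H_2(X)=\Z K\oplus L$, where $L=K^\perp$ is the negative definite lattice $E_8$. Moreover, $\conj_*K=-K$, and $\tau_*=-1$ on $L$. A \emph{root} is a vector $r\in L$ with $r^2=-2$. Each class $-K-r$ contains exactly one line, and all lines arise in this way \cite[Chapter 8]{Dolgachev}. Hence this line is real if and only if $\conj_*r=-r$.

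Call $v\in L/2L$ \emph{even} or \emph{odd} according to the parity of $v^2/2$. We use the following classical description:
\begin{itemize}
\item there are 120 odd classes, each containing exactly two roots, $\pm r$;
\item there are 135 non-zero even classes, each containing a vector of square $-4$.
\end{itemize}
Indeed, $L$ has 240 roots and 2160 vectors of square $-4$ \cite[Chapter 4, \S8.1]{CS}. If two of these vectors, $u\ne\pm v$, are congruent modulo $2L$, then $(u\pm v)^2\le-8$, so they are orthogonal and of square $-4$. With zero, these vectors therefore occupy at least $1+240/2+2160/16=256$ classes, which is all of them.

\subsection{The Viro homomorphism}\label{viro}
Put $H_2^-(X)=\ker(1+\conj_*)\subset H_2(X)$. Since $X$ is simply connected and $X_\R\neq\varnothing$, Smith theory (see \cite{DIK}) gives an epimorphism
\[
\U:H_2^-(X)\to H_1(X_\R;\Z/2),\qquad \ker\U=(1-\conj_*)H_2(X),
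\]
which preserves intersection numbers modulo 2. If $S\subset X$ is a closed oriented surface that $\conj$ maps to itself reversing the orientation, then $\U[S]=[S\cap X_\R]$. Since $K\cdot v\equiv v^2\bmod 2$ for all $v$, we have $\U K=w_1^*$.

\subsection{$\Pin^-$-structures and Gauss sums}\label{pin}
The $\Pin^-$-structures on a closed surface $\Sigma$ correspond bijectively to the functions $q:H_1(\Sigma;\Z/2)\to\Z/4$ satisfying $q(a+b)=q(a)+q(b)+2\,a\cdot b$. This identity implies $q(a)\equiv a\cdot a\equiv a\cdot w_1^*\bmod2$. A cooriented surface in a $\Pin^-$ 3-manifold $M$ inherits a $\Pin^-$-structure, with the following properties \cite[\S\S1 and 3]{KT}.
\begin{enumerate}
\item[(P1)] The value of $q$ on an embedded circle depends only on the circle in $M$ and on the cooriented tangent planes of $\Sigma$ along it.
\item[(P2)] Reversing the coorientation, or shifting the structure of $M$ by $w_1(M)$, replaces $q$ by $-q$.
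\item[(P3)] The normalized Gauss sum $|H_1(\Sigma;\Z/2)|^{-1/2}\sum_a i^{q(a)}$, which defines the Brown invariant, is a bordism invariant. Thus it is the same for two surfaces that together bound a compact domain in $M$, one cooriented inward and the other outward.
\end{enumerate}

We also use Milgram's formula \cite[Appendix 4]{MH}. For a non-degenerate even lattice $(N,\langle\,,\rangle)$ of signature $\sigma$, with dual lattice $N^*$, it reads
\begin{equation}\label{milgram}
\sum_{v\in N^*/N}\exp(\pi i\langle v,v\rangle)=|N^*/N|^{1/2}\exp(\pi i\sigma/4).
\end{equation}

\subsection{Inside $\Rp2\times\R$}\label{model}
Let $M$ be the quotient of $\{(x,y,w)\in\R^4\mid (x,w)\ne0\}$ by $\R^*$ acting with weights $(1,1,2,3)$. The normalization $x_0^2+x_1^2+w^2=1$ identifies $M$ with $\Rp2\times\R$, where $y$ is the coordinate on $\R$. The surfaces $X^\pm_\R$ are the regular zero levels of the functions
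\[
f^\pm=F\mp w^2:M\to\R,
\]
both of which are monic cubics in $y$.

The cylinder $\{w=0\}=\Rp1\times\R$ is $Q_\R$ without its vertex. It is dual to $w_1(M)$ and meets the two-sided surfaces $X_\R^\pm$ transversally along $C_\R$. Hence $[C_\R]=w_1^*$ on both. A component of $C_\R$ is an \emph{oval} if it bounds a disc in the cylinder, and a \emph{$J$-component} otherwise. A $J$-component is homotopic to $\Rp1$, so it is one-sided in $X^\pm_\R$.

\subsection{Deformation classification}\label{classification}
The following result is needed only in Section \ref{uniqueness}. Up to real deformation and interchange of $X^\pm$, a Bertini pair is determined by the arrangement of $C_\R$ in the cylinder, and there are seven arrangements \cite[17.3 and A3.6.1]{DIK}:
\begin{itemize}
\item three $J$-components;
\item one $J$-component with $k$ unnested ovals on the same side of it, $0\le k\le4$;
\item one $J$-component with one oval on each side.
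\end{itemize}

\section{Proof of main theorems}

\subsection{The $\Pin^-$-structure and its Gauss sum}
Like $\Rp2$, the manifold $M$ has two $\Pin^-$-structures, which differ by $w_1(M)$. Fix the one that gives $q(\Rp1)=1$ on the planes $y=\mathrm{const}$, cooriented by $dy$. Coorient $X_\R^\pm$ by $df^\pm$ and let $q^\pm$ be the induced quadratic function. Let $A^\pm$ be the orthogonal complement of $w_1^*$ in $H_1(X^\pm_\R;\Z/2)$. On $A^\pm$ the function $q^\pm$ takes even values.

\begin{lemma}\label{bordism}
We have $q^\pm(w_1^*)=1$ and $\sum_{a\in A^\pm}i^{q^\pm(a)}=|A^\pm|^{1/2}$.
\end{lemma}

\begin{proof}
For large $R$, the domain $\{f^\pm\ge0,\ y\le R\}$ is a compact bordism between $X^\pm_\R$, cooriented inward, and $\Rp2\times\{R\}$, cooriented outward. In particular $w_1^*\cdot w_1^*=1$, so that $H_1(X^\pm_\R;\Z/2)=\langle w_1^*\rangle\oplus A^\pm$. By (P3),
\[
\bigl(1+i^{q^\pm(w_1^*)}\bigr)\sum_{a\in A^\pm}i^{q^\pm(a)}=(1+i)\,|A^\pm|^{1/2}.
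\]
On the left, the first factor is $1+i$ or $1-i$ and the second is real. Both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{main-1}: existence}\label{existence}
Put $q_{X^\pm}=q^\pm$. Two presentations of a real surface in the form $\pm w^2=F$ differ by a real graded substitution that multiplies the equation by a constant. Such a substitution preserves the locus $x=w=0$, so it induces a diffeomorphism of $M$. By (P2), the two quadratic functions agree up to an overall sign. The sign is plus, since both take the value 1 on $w_1^*$. Thus $q_X$ is well defined and invariant under real isomorphisms. A deformation of $F$ moves $X_\R$ by a cooriented isotopy in $M$. This proves (1).

In Morse coordinates on $M$, a vanishing circle is the waist $\zeta=0$ of a hyperboloid $\xi^2+\eta^2-\zeta^2=\delta$, $\delta>0$. Along this circle the hyperboloid is tangent to the sphere $\xi^2+\eta^2+\zeta^2=\delta$, on which the circle bounds. So $q_X$ vanishes on it by (P1). With Lemma \ref{bordism}, this proves (2).

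Finally, $df^+=df^-$ wherever $w=0$. Hence $X^+_\R$ and $X^-_\R$ have the same cooriented tangent planes along $C_\R$, and (P1) gives (3).\qed

\subsection{Proof of Theorem \ref{main-1}: uniqueness}\label{uniqueness}
Parametrize the cylinder by $(t,y)$, where $x=(\cos\frac t2,\sin\frac t2)$, and consider the three conics defined by
\[
F_0=y\,(y-1-2\cos t)(y-1+2\cos t).
\]
Their union has connected real locus and six nodes. The two lower roots in $y$ meet at $t=\pm\pi/3,\pm2\pi/3$, and the two upper roots meet at $t=\pm\pi/2$. A binary sextic $p$ can take arbitrary values at these six points. By the implicit function theorem, the six critical values of $F=F_0+p$ near the nodes can therefore be varied independently around zero. So each node can be smoothed in either way, and then restored alone.

Say that a node is \emph{cut} if its two roots become imaginary on a short interval of $t$. With no cuts we get three $J$-components. Cutting $k\ge1$ lower nodes gives $k$ ovals on one side of a $J$-component. Cutting one lower and one upper node gives a connected curve. Cutting at $\pm\pi/3$ and $\pm\pi/2$ gives one oval on each side. By (1) and Section \ref{classification}, it suffices to prove uniqueness for these smoothings.

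At each smoothed node, a short arc through the critical point joins the two local branches of $C_\R$. Call it a \emph{bridge}. If $\pm F\ge0$ on the bridge, its preimage in $X_\R^\pm$ is a vanishing circle, which crosses $C_\R$ at the two ends of the bridge. The union of $C_\R$ and the bridges is connected, because the real curve $F_0=0$ is.

Any rule satisfying (1)--(3) has quadratic functions $q^\pm+2\alpha^\pm$ for some classes $\alpha^\pm\in H^1(X^\pm_\R;\Z/2)$. These classes vanish on $w_1^*$ and on vanishing cycles, and they take a common value $\alpha$ on each component of $C_\R$. We must show that $\alpha^\pm=0$.

First, $\alpha$ is zero on every component. For an oval this holds because it bounds in one of $X_\R^\pm$. For a single $J$-component it then follows from $[C_\R]=w_1^*$. If there are three $J$-components, any two adjacent ones bound an annulus crossed by a bridge. This annulus is covered by a Klein bottle in $X_\R^+$ or $X^-_\R$. There, the sum of the two components and the vanishing circle are both dual to $w_1$, hence homologous. So $\alpha$ has the same value on all three components. As the three values sum to zero, this value is zero.

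Next, $X^+_\R\sm C_\R$ is planar: taking $w>0$ identifies it with the open set $\{F>0\}$ in the sphere $(\R^3\sm0)/\R_{>0}$. Its first homology is thus generated by loops running along $C_\R$, and $\alpha^+$ restricts to zero on it. Hence $\alpha^+$ is dual to a union $\Gamma$ of components of $C_\R$. No $J$-component $J$ lies in $\Gamma$, since $J\cdot J=1$ and $\alpha^+(J)=0$. We may also remove from $\Gamma$ the ovals with $F>0$ inside, since they bound in $X^+_\R$.

If $\Gamma$ is still non-empty, then by connectedness some bridge joins an oval of $\Gamma$ to a component outside $\Gamma$. The ovals are unnested, so this bridge leaves the oval on its outer side, where $F>0$. It gives a vanishing circle in $X^+_\R$ that meets $\Gamma$ once, a contradiction. Thus $\alpha^+=0$, and symmetrically $\alpha^-=0$.\qed

\subsection{Two sums in $L/2L$}
Let $c$ be the action of $\conj^+$ on $L$, so that $\conj^-$ acts as $-c$. Put
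\[
\Lambda^\pm=\ker(1\pm c),\qquad N^\pm=(1\mp c)L\subset\Lambda^\pm.
\]
By Section \ref{viro}, the Viro homomorphism of $X^\pm$ identifies $\Lambda^\pm/N^\pm$ with $A^\pm$. On the orthogonal sum $\Lambda=\Lambda^+\oplus\Lambda^-$ define
\[
s(v_++v_-)=i^{\,q^+(\U v_+)+q^-(\U v_-)}\in\{1,-1\},\qquad v_\pm\in\Lambda^\pm.
\]
Then $s(u+v)=s(u)s(v)(-1)^{u\cdot v}$, and $s$ is constant on the cosets of $N=N^+\oplus N^-$. Since $2z=(1-c)z+(1+c)z$, we have $2L\subset N$. So $s$ is a function on
\[
Z=\Lambda/2L\subset L/2L,
\]
and $\e(v)=(-1)^{v^2/2}s(v)$ is a character of $Z$.

\begin{lemma}\label{sixteen}
$\sum_{v\in Z}s(v)=16$.
\end{lemma}

\begin{proof}
The endomorphism $1+c=1-c$ of $L/2L$ has image $B=N/2L$. Its kernel is $Z$, because $v=\frac12(v-cv)+\frac12(v+cv)$ lies in $\Lambda$ exactly when $v+cv\in2L$. Hence $|Z|\,|B|=256$. Since $Z/B=A^+\oplus A^-$, Lemma \ref{bordism} gives
\[
\sum_{v\in Z}s(v)=|B|\,|A^+|^{1/2}|A^-|^{1/2}=|B|\,|Z/B|^{1/2}=\sqrt{|Z|\,|B|}=16.\qedhere
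\]
\end{proof}

\begin{lemma}\label{character}
The character $\e$ is non-trivial, and so $\sum_{v\in Z}\e(v)=0$.
\end{lemma}

\begin{proof}
Suppose that $C_\R$ has an oval. Take an innermost one, $O$, and assume by symmetry that $F<0$ inside it. Over the disc bounded by $O$ lies a spherical component $S$ of $X_\R^-$, and $[S]^2=-\chi(S)=-2$. Both $\tau$ and $\conj^+$ act on $S$ as the reflection in $O$. Thus $[S]\in\Lambda^+$ and $\U[S]=[O]$. By property (3), $q^+(O)=q^-(O)$, and this is zero because $O$ bounds in $S$. Hence $\e([S])=-1$.

Suppose now that there are no ovals. Then $X_\R^+$ decomposes into circles, open annuli, and the point over the vertex of $Q$. The Lefschetz formula gives $1=\chi(X_\R^+)=1+\tr c$, so $\rk\Lambda^+=4$. Assume that $\e$ is trivial, that is, $s(v)=(-1)^{v^2/2}$. Since $s=1$ on $N^+$, the form $\langle u,v\rangle=\frac12\,u\cdot v$ makes $N^+$ an even lattice of signature $-4$. Its dual is $\Lambda^+$, because $\langle v,(1-c)z\rangle=v\cdot z$ for $v\in\Lambda^+\otimes\Q$, $z\in L$, and $L$ is unimodular. By \eqref{milgram}, the sum of $s$ over $\Lambda^+/N^+=A^+$ is negative. This contradicts Lemma \ref{bordism}.
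\end{proof}

\subsection{Proof of Theorem \ref{main-2}}\label{count}
The real lines of $X^\pm$ correspond to the roots $r\in\Lambda^\pm$. For the line $l$ of class $-K-r$ we have
\[
q^\pm(l_\R)=q^\pm(w_1^*+\U r)=1+q^\pm(\U r).
\]
So $l$ is hyperbolic if $s(r)=1$ and elliptic if $s(r)=-1$.

The lattices $\Lambda^\pm$ are even, negative definite and orthogonal, so every root of $\Lambda$ lies in one of them. By Section \ref{roots}, the roots of $\Lambda$ map two-to-one onto the odd classes of $Z$. Finally, $s-\e$ equals $2s$ on odd classes and $0$ on even ones. The signed count is therefore
\[
\sum_{v\in Z\ \mathrm{odd}}2s(v)=\sum_{v\in Z}s(v)-\sum_{v\in Z}\e(v)=16,
\]
by Lemmas \ref{sixteen} and \ref{character}.\qed

\subsection{Separate count on each surface}
The same two lemmas determine how 16 is shared between $X^+$ and $X^-$.

\begin{proposition}\label{separate}
$h(X^\pm)-e(X^\pm)=2\rk\Lambda^\pm=2(\rk H_2^-(X^\pm)-1)$.
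\end{proposition}

\begin{proof}
Let $T$ be the set of $u\in L/2L$ for which the character $v\mapsto(-1)^{u\cdot v}$ extends $\e$. The mean of these characters is $\e$ on $Z$ and zero outside $Z$. Completing the square gives
\[
\sum_{v\in L/2L}(-1)^{u\cdot v+v^2/2}=(136-120)(-1)^{u^2/2}.
\]
The mean of the left side over $T$ is $\sum_{v\in Z}s(v)=16$, so every $u\in T$ is even. It is non-zero by Lemma \ref{character}, hence represented by a vector of square $-4$.

The Weyl group is transitive on such vectors. So we may take $u=(2,0,\dots,0)$ in the standard coordinates of $E_8$, with Euclidean norm $|z|^2=-z^2$. Then $u\cdot r$ is even for the 112 roots of shape $(\pm1,\pm1,0,\dots,0)$ and odd for the 128 roots of shape $(\pm\frac12,\dots,\pm\frac12)$. For all $z\in L\otimes\R$ we get
\[
\sum_{\text{roots }r\in L}(-1)^{u\cdot r}(r\cdot z)^2=28|z|^2-32|z|^2=-4|z|^2.
\]
Average over $T$ and use $\e(r)=-s(r)$:
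\[
\sum_{\text{roots }r\in\Lambda}s(r)(r\cdot z)^2=4|z|^2.
\]
Now sum over $z$ in an orthonormal basis of $\Lambda^\pm\otimes\R$. The left side becomes $2\bigl(h(X^\pm)-e(X^\pm)\bigr)$ and the right side becomes $4\rk\Lambda^\pm$.
\end{proof}

\end{document}
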